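\documentclass[10pt]{amsart}
\usepackage[english]{babel}

\begin{document}

\title{Maps of type $2^\infty$ and the boundary of chaos below $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We consider differentiable maps $[0,1]\to[0,1]$, with no assumption on the critical set. For $1<r<2$ we show that a map of the little H\"older class $c^r$ has zero topological entropy if and only if it is a $C^r$-limit of smooth maps with finitely many periods. Every $C^2$ map of type $2^\infty$ is a $C^r$-limit, for all $r<2$, both of such maps and of maps with positive entropy. Thus the boundary of chaos conjecture holds for all $C^2$ maps, up to an arbitrarily small loss of smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$, and let $|J|$ be the length of an interval $J$. By a map we mean a continuous map $I\to I$, and $h(f)$ is its topological entropy. A map is of {\it finite type} if the set of periods of its periodic points is finite, and of {\it type} $2^\infty$ if this set is $\{1,2,4,\dots\}$. Maps of these two kinds are exactly the maps with $h(f)=0$, and they form a closed set in the uniform topology, see \cite{R}. A nondegenerate interval is {\it wandering} if its images are pairwise disjoint and it is not attracted by a periodic orbit.

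For $0<\alpha\le 1$ put
$$[u]_J:=\sup_{x\ne y\in J}\frac{|u(x)-u(y)|}{|x-y|^\alpha},\qquad \delta_\alpha(f):=\lim_{\ell\to0}\ \sup_{|J|\le \ell}\ [f']_J .$$
For $\alpha<1$ the $C^{1+\alpha}$-norm is $\|f\|_\infty+\|f'\|_\infty+[f']_I$. The {\it little H\"older class} $c^{1+\alpha}$ consists of the $C^1$ maps with $\delta_\alpha(f)=0$. It is the closure of the $C^\infty$ maps in this norm, and it contains all $C^r$ maps with $r>1+\alpha$.
\medskip

The {\it boundary of chaos conjecture} asserts that every $C^k$ map of type $2^\infty$ is a $C^k$-limit of maps of finite type, and also of maps with positive entropy. It goes back to Block and Hart for $k=1$, and to Tresser and his coauthors in general; see \cite{CT} for its history. For unrestricted maps it is known when $k=0$, see \cite{JS}, and when $k=1$, by a theorem of Jim\'enez L\'opez \cite{J}. Hu and Tresser \cite{HT} proved its analogue for stunted sawtooth maps. Clark and Trejo \cite{CT} proved it for $k\ge3$ in spaces of maps with finitely many critical points, all of even order. Their complex analytic tools do not apply to flat critical points or to critical points of non-integer order, and they note that the perturbative approach used for $k\le 1$ does not seem to work in higher regularity.

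We show that perturbations do work in the whole range between $C^1$ and $C^2$. Our main result is Theorem A. The maps in it may have flat critical points, infinitely many turning points, wandering intervals, and uncountably many infinite $\omega$-limit sets.\\

{\bf Theorem A.} {\it Let $1<r<2$ and $f\in c^r$. Then $h(f)=0$ if and only if $f$ is a $C^r$-limit of $C^\infty$ maps of finite type. Consequently, the boundary in $c^r$ of the set of maps of finite type is the set of maps of type $2^\infty$.}\\

{\bf Theorem B.} {\it Let $f$ be a $C^2$ map of type $2^\infty$. Then there are a sequence of $C^\infty$ maps of finite type and a sequence of $C^\infty$ maps with positive entropy which both converge to $f$ in $C^r$, for every $r<2$. Their second derivatives are bounded by $C\|f''\|_\infty$, where $C$ is an absolute constant.}\\

{\bf Theorem C.} {\it Let $f$ be a $C^2$ map of type $2^\infty$ without wandering intervals. Assume that every infinite $\omega$-limit set of $f$ has Lebesgue measure zero, and contains no point $c$ with $f'(c)=0\ne f''(c)$. Then both sequences in Theorem B can be chosen to converge in $C^2$.}\\

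{\bf Remarks.} We do not prove the conjecture in full for any integer $k\ge2$: for a general $C^2$ map our approximations are bounded in $C^2$, but need not converge there. Destroying a cascade by a plateau is a classical idea, cf. \cite{HT}. The difficulty is that in a H\"older norm the corners of a plateau cannot be rounded on arbitrarily short intervals, and the rounding may create a horseshoe. We therefore redefine the map on every interval of a long periodic cycle, in such a way that orbits move monotonically near the endpoints and are contracted in the middle.

\section{Proof of Theorem A}

We need three known results.
\medskip

{\bf Theorem 2.1.} {\it (i)} (See \cite{S}.) {\it Let $h(f)=0$, and let $\Omega$ be an infinite $\omega$-limit set of $f$. For every $n\ge0$ there are pairwise disjoint compact intervals $H(k,n)$, $k\in\mathbb Z/2^n\mathbb Z$, which cover $\Omega$ and satisfy
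$$f(H(k,n))=H(k+1,n),\qquad H(k,n+1)\cup H(k+2^n,n+1)\subset H(k,n).$$}

{\it (ii)} (See \cite{BBHS}.) {\it The $\omega$-limit sets of a map form a closed family in the Hausdorff metric.}
\smallskip

{\it (iii)} (See \cite{BH}.) {\it If maps with a periodic orbit of period $p$ converge in $C^1$, then the limit has a periodic orbit of period $p$ or $p/2$. Hence, by Sharkovsky's theorem, the maps of finite type form a $C^1$-open set.}\\

From now on $f$ is a $C^1$ map with $h(f)=0$. For $n\ge1$ let $X_n$ be the closure of the set $X_n^0$ of points whose orbits contain a fixed point of $f^{2^{n-1}}$. Then $f(X_n)\subset X_n\subset X_{n+1}$. An {\it $n$-interval} is the closure of a component of $I\setminus X_n$. Its endpoint is {\it anchored} if it belongs to $X_n$, and {\it free} otherwise. Only $0$ and $1$ can be free, and every $n$-interval has an anchored endpoint. For an infinite $\omega$-limit set $\Omega$, let the {\it cycle} $O_n=O_n(\Omega)$ be the union of the $n$-intervals which meet $\Omega$. Clearly $O_{n+1}\subset O_n$.\\

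{\bf Lemma 2.2.} {\it (i) $\Omega\cap X_n=\emptyset$, and $O_n$ consists of $2^n$ distinct $n$-intervals $J_i$, $i\in\mathbb Z/2^n\mathbb Z$, with $H(i,n)\subset J_i$ and $f(J_i)\subset J_{i+1}$. Anchored endpoints of $J_i$ are mapped to anchored endpoints of $J_{i+1}$.
\smallskip

(ii) $O_{n+3}\cap X_n=\emptyset$.
\smallskip

(iii) For every $\varepsilon>0$ there are $m$ and $d>0$ such that, for $n\ge m+3$, every anchored endpoint $e$ of an interval of $O_n$ satisfies $d\le{\rm dist}(e,X_m)\le\varepsilon$.}
\smallskip

{\bf Proof.} (i) The interval $H(i,n)$ is nondegenerate and misses $X_n^0$. So its interior misses $X_n$, and it lies in an $n$-interval $J_i$. Of the four intervals $H(k,n+2)$ in $H(0,n)$, the middle two lie in its interior, and every point of $\Omega$ visits them. Hence $\Omega\cap X_n=\emptyset$. Two different intervals $H(i,n)$ lie, for some $j<n$, in two disjoint intervals interchanged by $f^{2^j}$. There is a fixed point of $f^{2^j}$ between them, so the $J_i$ are distinct.

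An interior point of $f(J_i)$ has a preimage in the interior of $J_i$, and so it is not in $X_n^0$. Thus the interior of $f(J_i)$ misses $X_n$. Since $f(J_i)\supset H(i+1,n)$, we get $f(J_i)\subset J_{i+1}$. The claim on endpoints follows from $f(X_n)\subset X_n$.

(ii) The orbit of a point of $O_{n+3}\cap X_n$ would meet all $2^{n+3}$ intervals of $O_{n+3}$. But it stays in $O_n\cap X_n$, which has at most $2^{n+1}$ points and so meets at most $2^{n+2}$ of these intervals.

(iii) By compactness, some $X_m$ is $\varepsilon$-dense in $\bigcup_nX_n$. Put $d={\rm dist}(X_m,O_{m+3})$.
$\hfill\Box$\\

{\bf Lemma 2.3.} {\it Choose an integer $n(\Omega)\ge1$ for every infinite $\omega$-limit set $\Omega$. Then there are finitely many of the cycles $O_{n(\Omega)}(\Omega)$, with pairwise disjoint interiors, which contain all periodic orbits of sufficiently large period.}
\smallskip

{\bf Proof.} Let $\mathcal K$ be the compact family of Hausdorff limits of sequences of periodic orbits whose periods tend to infinity. By Theorem 2.1 (ii), its members are $\omega$-limit sets. A finite $\omega$-limit set is a periodic orbit, of period $p$, say. Near each of its points $f^p$ is monotone or contracting, so all nearby periodic orbits have period at most $2p$. Hence every $\Omega\in\mathcal K$ is infinite, and lies in the open set $O_{n(\Omega)}(\Omega)\setminus X_{n(\Omega)}$. By compactness there are finitely many of these open sets such that each member of $\mathcal K$, and hence each periodic orbit of large period, lies in one of them.

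If $n\le n'$ and the interiors of $O_n(\Omega)$ and $O_{n'}(\Omega')$ meet, then $O_n(\Omega)$ and $O_n(\Omega')$ have a common $n$-interval. Each interval of a cycle has a nondegenerate image, and so it determines the next one. Hence $O_{n'}(\Omega')\subset O_n(\Omega')=O_n(\Omega)$, and it suffices to keep the maximal cycles.
$\hfill\Box$\\

Fix $\Omega$, a number $\alpha\in(0,1]$ with $\delta_\alpha(f)<\infty$, and $\delta>\delta_\alpha(f)$. Choose $\ell_0\in(0,1)$ such that $[f']_J\le\delta$ whenever $|J|\le\ell_0$. Then
\begin{equation}\label{taylor}
|f(y)-f(e)|\le s_e(t):=|f'(e)|\,t+\delta t^{1+\alpha}\quad\text{if}\quad |y-e|\le t\le\ell_0 .
\end{equation}
The intervals of $O_1,O_2,\dots$ having a free endpoint form at most two nested sequences. Decreasing $\ell_0$, we may assume that
\begin{equation}\label{free}
\text{in each of these sequences the lengths either all exceed $\ell_0$, or tend to $0$.}
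\end{equation}
Next take any $\ell\le\min\{\ell_0,\delta\ell_0^{1+\alpha}\}$ so small that $[f']_J\le\delta$ whenever $|f(J)|\le\ell$. This is possible since, for small $\ell$, the inequalities $|J|>\ell_0$ and $|f(J)|\le\ell$ imply $|f'|\le\delta\ell_0^\alpha/2$ on $J$.

Let $J$ be an interval of $O_n$, let $J'$ be the next one, and put
$$\eta(J):=\delta|J|^{1+\alpha}/|f(J)|.$$
We call $J$ {\it long} if $|J|>\ell$ and $|J'|>\ell$. If $J$ is not long, then $[f']_J\le\delta$, and we call it {\it steep} if $\eta(J)\le\eta_0$, and {\it flat} if $\eta(J)>\eta_0$. Here $\eta_0\le1/8$ is an absolute constant chosen below. A steep interval has length at most $\ell_0$, and on it
\begin{equation}\label{steep}
(1-\eta(J))\,|f(J)|/|J|\le|f'|\le(1+\eta(J))\,|f(J)|/|J| .
\end{equation}
So if $J$ is steep and has no free endpoint, then $f(J)=J'$, and $J'$ has no free endpoint either. The letter $C$ denotes various absolute constants.\\

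{\bf Lemma 2.4.} {\it There are an absolute constant $B$ and a number $\varepsilon>0$ independent of $n$ with the following property. For every interval $J$ of $O_n$ there is a $C^1$ function $g:J\to J'$ such that $g=f$ and $g'=f'$ at the anchored endpoints, and
$$[g'-f']_J\le C\delta,\qquad |g-f|\le C(1+\delta)\ell .$$
Moreover, there is a positive $\tau\le\min\{|J|/3,\ell_0\}$ such that (i)--(iv) below hold. Here the {\rm margin} of an anchored endpoint $e$ is $\{x\in J;\ |x-e|<\tau\}$, and the {\rm centre} of $J$ is the complement in $J$ of the margins.
\smallskip

(i) On the margin of $e$, the distance $|g(x)-f(e)|$ is a nondecreasing function of $t=|x-e|$, and
$$s_e(t)\le B|J'|,\qquad \min\{s_e(t),|J'|/3\}\le|g(x)-f(e)|\le|J'|/2 .$$

(ii) If $J$ is steep then $\tau=|J|/3$, and $g$ maps $J$ monotonically onto $f(J)$, midpoint to midpoint. On the middle third it is affine, with slope $\pm(1-4\eta(J))|f(J)|/|J|$.
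\smallskip

(iii) If $J$ is flat then $g$ is constant on the centre.
\smallskip

(iv) If $J$ is long then the image of the centre has distance at least $\varepsilon$ from both endpoints of $J'$.}
\smallskip

{\bf Proof.} {\it Case 1.} Let $J$ be steep, and $\eta=\eta(J)$. Rescale $J$ and $f(J)$ affinely so that $f$ becomes an increasing diffeomorphism $\varphi$ of $[0,1]$. Then $|\varphi'-1|\le\eta$, $[\varphi']_{[0,1]}\le\eta$, and for $e=0$ the function $s_e$ becomes $\varphi'(0)t+\eta t^{1+\alpha}$. Fix a smooth $\chi:[0,\frac12]\to[0,1]$ equal to $0$ near $0$ and to $1$ on $[\frac14,\frac12]$. For $t\le\frac12$ put
$$\psi(t)=(1-\chi(t))\big(\varphi'(0)t+\eta t^{1+\alpha}\big)+\chi(t)\big(t+4\eta(\tfrac12-t)\big),$$
and define $1-\psi(1-t)$ by the same formula with $\varphi'(1)$ in place of $\varphi'(0)$. Then $|\psi'-1|\le C\eta$ and $[\psi']_{[0,1]}\le C\eta$. We choose $\eta_0$ so small that $\psi'>0$. For $t\le\frac13$,
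$$\varphi'(0)t+\eta t^{1+\alpha}\le t+\tfrac23\eta\le t+4\eta(\tfrac12-t),$$
and hence $\varphi'(0)t+\eta t^{1+\alpha}\le\psi(t)\le\frac12$. The other endpoint is symmetric. Scaling $\psi$ back gives $g$.
\smallskip

{\it Case 2.} Let $J$ be flat. Put $A=9/\eta_0$, $B=2(A+2)$, and
$$\tau=\min\{|J|/3,\ (|J'|/\delta)^{1/(1+\alpha)}\},\qquad b=\min\{|J'|/2,\ B\delta\tau^{1+\alpha}\}.$$
Then $\tau\le\ell_0$, $b\ge\delta\tau^{1+\alpha}/2$ and $|f(J)|\le A\delta\tau^{1+\alpha}$. For an anchored endpoint $e$ we have $|f'(e)|\tau-\delta\tau^{1+\alpha}\le|f(J)|$, whence
\begin{equation}\label{flat}
s_e(\tau)\le\tfrac12B\delta\tau^{1+\alpha}\le B|J'| .
\end{equation}
Fix a smooth nondecreasing function $\rho$ with $\rho(y)=y$ for $y\le\frac23$ and $\rho(y)=1$ for $y\ge2$. Let
$$v(t)=|f'(e)|\,t+2B\delta t^{1+\alpha},\qquad u(t)=b\,\rho(v(t)/b).$$
For $x$ in the margin of $e$, let $g(x)$ be the point of $J'$ at distance $u(|x-e|)$ from $f(e)$. We have $u(t)=b$ for $t\ge\tau$. If $J$ has two anchored endpoints with different images, then $|J'|=|f(J)|$ and so $b=|J'|/2$. Thus in all cases $g$ extends to the centre as a constant.

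The function $v(\tau y)/b$ is a combination of $y$ and $y^{1+\alpha}$ with coefficients at most $C$. Hence $[g']_J\le Cb/\tau^{1+\alpha}\le C\delta$. Finally, for $t\le\tau$, (\ref{flat}) gives $u(t)\ge\min\{v(t),2b/3\}\ge\min\{s_e(t),|J'|/3\}$.

In Cases 1 and 2 the bound on $|g-f|$ holds since $|J|\le\ell$ or $|J'|\le\ell$.
\smallskip

{\it Case 3.} Let $J$ be long. Choose $\tau\le\ell/12$ such that $s_e(4\tau)\le\ell/3$ for all $e\in I$. Near an anchored endpoint $e$ write $|f(x)-f(e)|=w(t)$, where $t=|x-e|$. The function $s_e-w$ vanishes at $0$ together with its derivative, and $[s_e'-w']_{[0,4\tau]}\le3\delta$. Replace $w(t)$ by $w(t)+(s_e(t)-w(t))\chi_1(t/\tau)$, where $\chi_1$ is a fixed smooth cutoff function equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. Doing so at each anchored endpoint we obtain $f_1:J\to J'$ with $[f_1'-f']_J\le C\delta$ and $|f_1-f|\le\ell/3$.

Let $\zeta:J\to[0,1]$ be a cutoff function vanishing on the margins and equal to $1$ at distance at least $2\tau$ from the anchored endpoints, with $C^2$-norm bounded in terms of $\tau$. With $z$ the midpoint of $J'$, put $g=f_1+\theta\zeta\cdot(z-f_1)$. For a small $\theta\in(0,\ell]$, independent of $n$ and $J$, we have $[g'-f_1']_J\le\delta$. On the margin of $e$ we have $|g(x)-f(e)|=s_e(t)\le |J'|/3$, which gives (i). Property (iv) holds with $\varepsilon=\min\{\delta\tau^{1+\alpha},\theta\ell/2\}$.
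$\hfill\Box$\\

The next lemma is a variant of the distortion argument of Schwartz \cite{Sch}.\\

{\bf Lemma 2.5.} {\it Let $0<\kappa\le1$ and $\Lambda>0$, and put $G=\{i;\ |J_{i+1}|<\kappa\}$. If $n$ is large, then the following conditions cannot all hold: some $J_i$ has length at least $\kappa$; every $J_i$ with $i\in G$ is steep and has no free endpoint; $\sum_{i\in G}\eta(J_i)\le\Lambda$.}
\smallskip

{\bf Proof.} Let $L\ge1$ bound $|f'|$, and put $K=\exp(2\Lambda)(L/\kappa)^{1/\kappa}$. Take $m$ and $d$ from Lemma 2.2 (iii) for the number $\kappa/K$. Assume that the conditions hold for some $n\ge m+3$, and that $|J_0|\ge\kappa$. Pick an anchored endpoint $e$ of $J_0$ and $y\in X_m$ with $|y-e|\le\kappa/K$. Put $D_i=|f^i(y)-f^i(e)|/|J_i|$, so that $D_0\le1/K$.

If $i\in G$ and $D_i\le1$, then $D_{i+1}\le(1+2\eta(J_i))D_i$ by (\ref{taylor}) and (\ref{steep}). For each of the at most $1/\kappa$ other indices, $D_{i+1}\le(L/\kappa)D_i$. By induction $D_i\le1$ for $0\le i<2^n$. Since $f^i(y)\in X_m$, this yields $|J_i|\ge d$ for all $i$, and so $2^n\le1/d$.
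$\hfill\Box$\\

{\bf Lemma 2.6.} {\it If $n$ is large, then the periods of the map $g:O_n\to O_n$ given by Lemma 2.4 are bounded.}
\smallskip

{\bf Proof.} Put $q=2^n\ge4$. Only finitely many periodic orbits of $g$ meet an anchored endpoint or the centre of a flat interval. Let $P$ be any other periodic orbit. Each of its points lies in exactly one $J_i$. We show that the period of $P$ divides $2q$.
\smallskip

{\it Case 1.} $P$ meets the centre of no long interval. Some interval, say $J_0$, has no free endpoint. Take $x_0\in P\cap J_0$ and an endpoint $e_0$ of $J_0$ nearest to it. Put $x_k=g^k(x_0)$, $e_k=f^k(e_0)$ and $t_k=|x_k-e_k|$. If $t_k\le|J_k|/2$, then either $J_k$ is steep or $x_k$ is in the margin of $e_k$. So, by Lemma 2.4 (i) and (ii), $t_{k+1}\le|J_{k+1}|/2$, and $t_{k+1}$ is obtained from $t_k$ by a nondecreasing function depending only on $J_k$ and $e_k$. As $J_0$ has only two endpoints, $e_{3q}=e_q$. Hence $t_q,t_{3q},t_{5q},\dots$ is an orbit of a single nondecreasing function. Being monotone and periodic, it is constant, and $x_{3q}=x_q$.
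\smallskip

{\it Case 2.} $P$ meets the centre of a long interval. Take $m$ and $d$ from Lemma 2.2 (iii) for the number $\varepsilon$ of Lemma 2.4, and put $\kappa=\min\{\ell,d/B\}$. These numbers do not depend on $n$. Call an interval {\it exceptional} if it is steep and has a free endpoint. By (\ref{free}), exceptional intervals are shorter than $\kappa$ when $n$ is large. Call $x\in P\cap J_i$ {\it guarded} if $J_i$ is not exceptional and
$$|x-e|\ge\min\{{\rm dist}(e,X_m),\ |J_i|/3\}\quad\text{for every anchored endpoint $e$ of $J_i$.}$$
We claim that every point of $P$ is guarded. A guarded point $x\in P\cap J_i$ is in one of three positions.

(a) $x$ is in the centre of a long interval. Then $|J_{i+1}|\ge\kappa$, and $g(x)$ is guarded by Lemma 2.4 (iv) and the choice of $m$. This conclusion holds even if $x$ is not assumed to be guarded.

(b) $x$ is in the margin of $e$. Then $t=|x-e|\ge{\rm dist}(e,X_m)$. By (\ref{taylor}), the invariance of $X_m$, and Lemma 2.4 (i),
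$$d\le{\rm dist}(f(e),X_m)\le s_e(t)\le B|J_{i+1}| .$$
So $|J_{i+1}|\ge\kappa$, and the two bounds on $|g(x)-f(e)|$ in Lemma 2.4 (i) show that $g(x)$ is guarded.

(c) $J_i$ is steep with no free endpoint, and $x$ is in its middle third. Then $J_{i+1}$ has no free endpoint and $g(x)$ is in its middle third. So $g(x)$ is guarded.

By (a), $P$ contains a guarded point, and the claim follows.

Let $G=\{i;\ |J_{i+1}|<\kappa\}$. For $i\in G$, all points of $P\cap J_i$ must be in position (c). Put $\Delta_i={\rm diam}(P\cap J_i)/|J_i|$, and let $L\ge1$ be a bound for $|g'|$ independent of $n$. Since $g(P\cap J_i)=P\cap J_{i+1}$,
$$\Delta_{i+1}=(1-4\eta(J_i))\Delta_i\ \ \text{for}\ i\in G,\qquad \Delta_{i+1}\le(L/\kappa)\Delta_i\ \ \text{for}\ i\notin G .$$
If $\Delta_0>0$, then $\Delta_q=\Delta_0$ gives $\sum_{i\in G}\eta(J_i)\le\log(L/\kappa)/(4\kappa)$. As the cycle has a long interval, this contradicts Lemma 2.5 for large $n$. Hence $\Delta_0=0$, and $P$ has period $q$.
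$\hfill\Box$\\

{\bf Theorem 2.7.} {\it Let $f$ be a $C^1$ map with $h(f)=0$, let $0<\alpha\le1$, $\delta>\delta_\alpha(f)$ and $\gamma>0$. Then there is a $C^1$ map $g$ of finite type with $\|g-f\|_\infty<\gamma$ and $[g'-f']_I\le C\delta$.}
\smallskip

{\bf Proof.} For every infinite $\omega$-limit set $\Omega$ choose $\ell$ so small that $|g-f|<\gamma$ in Lemma 2.4, and then $n(\Omega)$ so large that Lemma 2.6 applies. Modify $f$ on the finitely many cycles given by Lemma 2.3, and put $g=f$ elsewhere. Both $g-f$ and $g'-f'$ vanish at all anchored endpoints. So $g$ is $C^1$, and $[g'-f']_I$ is at most twice the largest of the seminorms on the modified intervals. A periodic orbit of $g$ either lies in one of the cycles, or is a periodic orbit of $f$ disjoint from them. In both cases the periods are bounded.
$\hfill\Box$\\

To obtain smooth maps, fix a $C^\infty$ probability density $\phi$ with compact support in $(0,1)$, and for $0<\lambda<1$ put
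\begin{equation}\label{smooth}
S_\lambda u(x)=\int_0^1u((1-\lambda)x+\lambda y)\,\phi(y)\,dy .
\end{equation}
This linear operator takes maps to $C^\infty$ maps, and $[(S_\lambda u)']_I\le[u']_I$. As $\lambda\to0$, we have $S_\lambda u\to u$ in $C^k$ if $u$ is $C^k$, $k=1,2$. The same is true in $C^{1+\alpha}$ if $\delta_\alpha(u)=0$. Indeed, the H\"older quotients of $(S_\lambda u-u)'$ are then uniformly small at short distances, and tend uniformly to $0$ at the remaining ones.\\

{\bf Proof of Theorem A.} A limit of maps of finite type has zero entropy. Conversely, let $h(f)=0$ and $r=1+\alpha$. Apply Theorem 2.7 with arbitrarily small $\gamma=\delta$. For small $\lambda$ the map $S_\lambda g$ is of finite type, by Theorem 2.1 (iii), and
$$S_\lambda g-f=S_\lambda(g-f)+(S_\lambda f-f)$$
has $C^r$-norm at most $C\delta$. The statement on the boundary follows since the maps of finite type form an open set.
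$\hfill\Box$

\section{Proofs of Theorems B and C}

Recall that $h(g)>0$ if an iterate of $g$ maps each of two nondegenerate compact intervals with disjoint interiors over their union, see \cite{R}. We also use a theorem of Ma\~n\'e \cite{M}: if a compact invariant set $\Omega$ of a $C^2$ map $f$ contains no critical point and no periodic point, then $|(f^N)'|>2$ on $\Omega$, for some $N$. The following consequence is well known.\\

{\bf Lemma 3.1.} {\it If $f$ is $C^2$ and $h(f)=0$, then every infinite $\omega$-limit set $\Omega$ contains a critical point.}
\smallskip

{\bf Proof.} By Theorem 2.1 (i), $\Omega$ has no periodic point. If it has no critical point, then $|(f^N)'|>2$ on a $\beta$-neighborhood of $\Omega$, for some $N$ and $\beta>0$. Let $2^{-n}<\beta$, and let $H$ be a shortest interval among the $H(k,n)$. The interval $H(k,n)$ which $f^N$ maps onto $H$ has a subinterval of length $|H|$ meeting $\Omega$. Hence $|H|\ge2|H|$, which is absurd.
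$\hfill\Box$\\

{\bf Theorem 3.2.} {\it Let $f$ be a $C^2$ map of type $2^\infty$. Then some infinite $\omega$-limit set contains a critical point $c$ with the following property. For every $M>|f''(c)|$ and $\gamma>0$ there is a $C^2$ map $g$ with $h(g)>0$, $\|g-f\|_\infty<\gamma$ and $\|g''-f''\|_\infty\le CM$.}
\smallskip

{\bf Proof.} By Lemma 2.3, $f$ has an infinite $\omega$-limit set. Its minimal subset $\Omega$ is again an infinite $\omega$-limit set. Let $c\in\Omega$ be a critical point, let $H_n$ be the interval $H(k,n)$ containing $c$, and put $W=\bigcap_nH_n$.

For arbitrarily small $\sigma>0$ we can find $n$, an interval $H^*=H(k,n)$, and an interval $T\subset H_n$ of length $\sigma$ such that $T\cup H^*\subset[c-\sigma,c+\sigma]$. If $W=\{c\}$, take $T=H^*=H_n$. Otherwise take $T\subset W$ containing $c$. The sets $f^j(W)=\bigcap_nf^j(H_n)$ are pairwise disjoint, so their lengths tend to $0$. Since $c$ is recurrent, one of them lies in $(c-\sigma,c+\sigma)$, and we take $H^*=f^j(H_n)$ with $n$ large.

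For small $\sigma$ we have $|f''|\le M$, $|f'|\le M\sigma$ and $|f-f(c)|\le M\sigma^2$ on $T\cup H^*$. Write $f(H^*)=[a,b]$. Let $\chi_1,\chi_2,\chi_3:I\to[0,1]$ be smooth functions supported in the three consecutive thirds of $T$, attaining the value $1$, and with $|\chi_i'|\le C/\sigma$, $|\chi_i''|\le C/\sigma^2$. Put
$$g=f+(a-f)(\chi_1+\chi_3)+(b-f)\chi_2 .$$
Then $g$ maps $I$ into $I$, $|g-f|\le2M\sigma^2$ and $|g''-f''|\le CM$. There are intervals $T_1,T_2\subset T$ with disjoint interiors whose $g$-images contain $[a,b]$. Let $p\ge0$ be the least integer with $f^p([a,b])=H_n$. The preceding images of $[a,b]$ miss $T$, so $g^{p+1}(T_i)\supset H_n\supset T_1\cup T_2$ for $i=1,2$.
$\hfill\Box$\\

{\bf Proof of Theorem B.} Apply Theorem 2.7 with $\alpha=1$, and Theorem 3.2, taking $\delta=M=2\|f''\|_\infty$ and $\gamma\to0$. Finite type and positive entropy are both $C^1$-open properties, so we may smooth the resulting maps by (\ref{smooth}). We get two sequences of $C^\infty$ maps which converge uniformly to $f$ and have second derivatives bounded by $C\|f''\|_\infty$. By interpolation they converge in $C^r$ for every $r<2$.
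$\hfill\Box$\\

{\bf Proof of Theorem C.} In Theorem 3.2 we now have $f''(c)=0$, which gives the approximation by maps with positive entropy.

For the other approximation let $\alpha=1$, and fix $\delta>0$ and an infinite $\omega$-limit set $\Omega$. The maximal length of the intervals of $O_n$ tends to $0$. Otherwise a nested sequence of them would have a nondegenerate intersection, which by Lemma 2.2 would be a wandering interval. Hence $\bigcap_nO_n=\Omega$, and the measure of $O_n$ tends to $0$. Since $f''$ vanishes at the critical points in $\Omega$, there is a $\beta>0$ such that, for large $n$, on each $J_i$ we have $|f''|\le\delta$ or $|f'|\ge\beta$.

The constructions in Cases 1 and 2 of Lemma 2.4 require only $[f']_J\le\delta$. Apply them to the intervals on which $|f''|\le\delta$, regarded as steep or flat according to $\eta(J_i)$. Leave $f$ unchanged on the other intervals. For large $n$, the sum of the numbers $\mu_i=\|f''\|_\infty|J_i|/\beta$ over the unchanged intervals is less than $1/6$. By Lemma 3.1 at least one interval is flat.

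Consider a periodic orbit which misses the anchored endpoints and the centres of flat intervals. Define $x_k,e_k,t_k$ as in Case 1 of Lemma 2.6, and put $y_k=t_k/|J_k|$, so that $y_0\le1/2$. Suppose $y_k\le2/3$. If $J_k$ is unchanged, then $y_{k+1}\le y_k+\mu_k$. If $J_k$ is steep, then $y_{k+1}\le\max\{y_k,1/2\}$. If $J_k$ is flat, then $x_k$ is in the margin of $e_k$, and $y_{k+1}\le1/2$. Every $2^n$ consecutive steps include a flat one, so $y_k\le2/3$ for all $k$. In this range $t_{k+1}$ is a nondecreasing function of $t_k$, and as before the period divides $2^{n+1}$.

Using Lemma 2.3 as in Theorem 2.7, we obtain a $C^1$ map $g$ of finite type, uniformly close to $f$, such that $g'-f'$ has Lipschitz constant at most $C\delta$. For small $\lambda$, the map $S_\lambda g$ is of finite type and $C\delta$-close to $f$ in $C^2$.
$\hfill\Box$

\section{Concluding remarks}

Two questions are left open by our arguments. Theorem 2.7 bounds the cost of removing all cascades by the local H\"older constant of $f'$. For $\alpha=1$ this constant is not small near a nondegenerate critical point, whereas the methods of \cite{CT}, which handle such points, exclude flat ones.
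\smallskip

{\it Problem 1.} Let $f$ be a $C^2$ map of type $2^\infty$, and assume that an infinite $\omega$-limit set of $f$ contains infinitely many nondegenerate critical points. Is $f$ a $C^2$-limit of maps of finite type?
\smallskip

The construction in Theorem 3.2 works in $c^r$ as well, provided some infinite minimal set contains a critical point. Below $C^2$, however, Ma\~n\'e's theorem is not available.
\smallskip

{\it Problem 2.} Let $1<r<2$, and let $f\in c^r$ be of type $2^\infty$, with no critical point in any infinite minimal set. Is $f$ a $C^r$-limit of maps with positive entropy?

\begin{thebibliography}{10}

\bibitem{BH} L. Block and D. Hart, {\it The bifurcation of periodic orbits of one-dimensional maps\/}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 125--129.

\bibitem{BBHS} A. Blokh, A. M. Bruckner, P. D. Humke and J. Sm\'{\i}tal, {\it The space of $\omega$-limit sets of a continuous map of the interval\/}, Trans. Amer. Math. Soc. {\bf 348} (1996), 1357--1372.

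\bibitem{CT} T. Clark and S. Trejo, {\it The boundary of chaos for interval mappings\/}, Proc. London Math. Soc. {\bf 121} (2020); arXiv:1903.06556.

\bibitem{HT} J. Hu and C. Tresser, {\it Period doubling, entropy, and renormalization\/}, Fund. Math. {\bf 155} (1998), 237--249.

\bibitem{J} V. Jim\'enez L\'opez, {\it Period doubling is the boundary of chaos and of order in the $C^1$-topology of interval maps\/}, Nonlinearity {\bf 15} (2002), 817--839.

\bibitem{JS} V. Jim\'enez L\'opez and L. Snoha, {\it All maps of type $2^\infty$ are boundary maps\/}, Proc. Amer. Math. Soc. {\bf 125} (1997), 1667--1673.

\bibitem{M} R. Ma\~n\'e, {\it Hyperbolicity, sinks and measure in one dimensional dynamics\/}, Comm. Math. Phys. {\bf 100} (1985), 495--524; erratum, {\bf 112} (1987), 721--724.

\bibitem{R} S. Ruette, {\it Chaos on the interval\/}, University Lecture Series {\bf 67}, Amer. Math. Soc., Providence, 2017.

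\bibitem{Sch} A. J. Schwartz, {\it A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds\/}, Amer. J. Math. {\bf 85} (1963), 453--458.

\bibitem{S} J. Sm\'{\i}tal, {\it Chaotic functions with zero topological entropy\/}, Trans. Amer. Math. Soc. {\bf 297} (1986), 269--282.

\end{thebibliography}
\end{document}
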